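\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbk}{\mathbb{K}}
\newcommand{\Sn}{S^{n-1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\KB}{\mathcal{KB}}
\newcommand{\IB}{\mathcal{IB}}
\newcommand{\al}{\alpha}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Harmonic polynomials and intersection bodies]
{Harmonic polynomials and classes of intersection bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

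\subjclass[2020]{Primary 44A12; Secondary 52A38}
\keywords{Spherical harmonics, Radon and cosine transforms, star bodies}

\begin{abstract}
B. Rubin identified Koldobsky's $i$-intersection bodies with one member
of a scale $\cK_{\al,n}$ of classes of star bodies defined by the
generalized cosine transforms, and characterized these classes by positive
definiteness and by approximation. We give a short proof of these results.
It rests on the remark that the Laplacians along a subspace and along its
orthogonal complement act on a harmonic polynomial with opposite signs.
For $i$-intersection bodies, the proof needs no analytic continuation, no
inversion or injectivity theorem for Radon transforms, and no formula for
the Fourier transform of a homogeneous distribution.
\end{abstract}

\maketitle

\section{Introduction}

Two subjects meet in this note. One is integral geometry on the sphere
$\Sn$, represented by the Radon transforms $R_i$, which average a function
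over $i$-dimensional central sections, and by the generalized cosine
transforms $M^\al$ of Semyanistyi \cite{Se}. The other is the geometry of
star bodies, where Koldobsky \cite{K1}, \cite{K2} extended Lutwak's
intersection bodies \cite{Lu} by means of the equation
\begin{equation}\label{vol}
\vol_i(K\cap\xi)=\vol_{n-i}(L\cap\xi^\perp),\qquad \dim\xi=i .
\end{equation}

Rubin \cite{R2} joined the two by introducing the classes $\cK_{\al,n}$ of
bodies whose radial function satisfies $\rho_K^\al=M^{1-\al}\mu$ with
$\mu\ge0$. His main result \cite[Theorem 4.9]{R2} says that $\cK_{i,n}$ is
the class of $i$-intersection bodies, characterizes this class by positive
definiteness and by approximation, and solves \eqref{vol} for $L$. The two
characterizations are also stated for general $\al$
\cite[Theorems 4.5, 4.6]{R2}. The analytic core of the main result is the
equivalence
\begin{equation}\label{core}
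f=M^{1-i}\mu\quad\Longleftrightarrow\quad
(R_if)(\xi)=c_i\,(R_{n-i}\mu)(\xi^\perp),
\end{equation}
where $c_i$ is a constant and $\mu$ is a measure, together with a formula
that links $M^{1-i}$ to the Fourier transform.

In \cite{R2}, and in its extended version \cite{R3}, the proof of
\eqref{core} embeds $R_i$ in an analytic family of operators, continues a
composition formula in the parameter, and constructs a right inverse of
$R_i^*$ from the inversion theory in \cite{R1}. The link to the Fourier
transform is a further input, Semyanistyi's formula for homogeneous
distributions. Koldobsky \cite[Lemma 3.25 and Chapter 4]{K3} and Milman
\cite[Section 2]{Mi} work with the Fourier transform of homogeneous
distributions throughout, and use its regularity, the spherical Parseval
formula and the injectivity of $R_i$. Goodey, Hug and Weil
\cite[Section 5]{GHW} derive the smooth case of \eqref{core} from a Crofton
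formula for area measures.

Our starting point is that, for a harmonic polynomial, \eqref{core} is an
immediate consequence of $\Delta=\Delta_\xi+\Delta_{\xi^\perp}$. We then
reverse the usual order and deduce the Fourier formula from \eqref{core},
by integrating a Schwartz function over a subspace. Section 2 lists the
textbook facts that are used. Section 3 proves \eqref{core}. Section 4
contains the Fourier formula and the results on star bodies; Rubin's main
theorem is Theorem \ref{main}. General exponents (Theorem \ref{scale}) cost
one more Gaussian integral. For $\al<0$ the statement in \cite{R2} needs a
correction, explained in Remark \ref{neg}.

The results are not new, and the characterization of $i$-intersection
bodies by positive definiteness is due to Koldobsky \cite{K2}. What we
offer is the route just described, which we have not seen elsewhere. Its
ingredients have the following origins. Formula \eqref{piz} is Pizzetti's
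\cite{Pi}, and Lemma \ref{key} is a relative of \'Asgeirsson's mean value
theorem \cite{As}. Lemma \ref{sym} is a multiplier form of the spherical
Parseval formula \cite{K3}; for the use of multipliers in this subject see
also \cite{GYY}. The Gaussian integral is the classical one from
\cite[Chapter IV, \S4]{SW}. The Poisson approximation and the test
functions with separated variables in Theorem \ref{scale} are taken from
\cite{R2}.

\section{Preliminaries}

\subsection{Spherical harmonics}
Let $n\ge2$, and let $\sigma_{n-1}=2\pi^{n/2}/\Gamma(n/2)$ be the area of
$\Sn$. We write $C_e$ for the even continuous functions on $\Sn$, $\cM_e$
for the even finite signed measures, and $\cM_{e+}$ for the nonnegative
ones. Spheres, Grassmannians and compact groups carry their invariant
probability measures. Functions are regarded as densities, and $(\mu,u)$
stands for $\int u\,d\mu$.

Let $\cH_{2k}$, $k\ge0$, be the space of real homogeneous harmonic
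polynomials of degree $2k$ on $\bbr^n$. We use the following standard
facts; see \cite[Chapters II and IV]{SW}.

\smallskip
(H1) A measure $\mu\in\cM_e$ is determined by the numbers $(\mu,Y)$, where
$Y\in\cH_{2k}$, $k\ge0$.

\smallskip
(H2) For $\mu\in\cM_e$ and $0<t<1$, the Poisson integral
\[
(\Pi_t\mu)(\theta)=(1-t^2)\int_{\Sn}|\theta-tw|^{-n}\,d\mu(w)
\]
is smooth and even, and $(\Pi_t\mu,Y)=t^{2k}(\mu,Y)$ for $Y\in\cH_{2k}$. If
$u\in C_e$ has orthogonal projections $u_k\in\cH_{2k}$, then
$\sum_k t^{2k}u_k$ converges uniformly to $\Pi_tu$, and $\Pi_tu\to u$
uniformly as $t\to1$.

\smallskip
(H3) (Uniqueness of the zonal harmonic.) Let $O_\theta$ be the stabilizer
of $\theta\in\Sn$ in $O(n)$. There is a polynomial $P_k$, depending only on
$n$ and $k$, such that
\[
\int_{O_\theta}Y(\gamma w)\,d\gamma=Y(\theta)\,P_k(\theta\cdot w),
\qquad Y\in\cH_{2k},\quad \theta,w\in\Sn .
\]

\subsection{Radon transforms}
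Throughout, $i$ is an integer with $0<i<n$, and $G_{n,i}$ is the
Grassmannian of $i$-dimensional subspaces of $\bbr^n$. For continuous $f$
and $\xi\in G_{n,i}$, let $(R_if)(\xi)$ be the mean of $f$ over
$\Sn\cap\xi$, and put $(R_{n-i,\perp}f)(\xi)=(R_{n-i}f)(\xi^\perp)$. The
dual transform of $\psi\in C(G_{n,i})$ is
\[
(R_i^*\psi)(\theta)=\int_{O_\theta}\psi(\gamma\xi)\,d\gamma,
\]
where $\xi\in G_{n,i}$ is any subspace containing $\theta$. It belongs to
$C_e$. With $\psi^\perp(\eta)=\psi(\eta^\perp)$, the duality relations
\begin{equation}\label{dual}
(R_i\mu,\psi)=(\mu,R_i^*\psi),\qquad
(R_{n-i,\perp}\mu,\psi)=(\mu,R_{n-i}^*\psi^\perp)
\end{equation}
hold when $\mu$ is a continuous function, and they define the left-hand
sides when $\mu$ is a measure. We shall need the constant
\begin{equation}\label{ci}
c_i=\frac{\Gamma(i/2)}{\Gamma((n-i)/2)}
=\pi^{i-n/2}\,\frac{\sigma_{n-i-1}}{\sigma_{i-1}} .
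\end{equation}

\section{Cosine transforms and orthogonal subspaces}

\subsection{Definition and symmetry}
Call $\al$ \emph{admissible} if
\[
\al\notin\{0,-2,-4,\dots\}\cup\{n,n+2,n+4,\dots\}.
\]
For such $\al$ the numbers
\begin{equation}\label{mult}
m_k(\al)=(-1)^k\,\frac{\Gamma(k+\al/2)}{\Gamma(k+(n-\al)/2)},\qquad k\ge0,
\end{equation}
are finite and nonzero, and $m_k(\al)\,m_k(n-\al)=1$. The generalized cosine
transform $M^{1-\al}$ multiplies $\cH_{2k}$ by $m_k(\al)$ and annihilates
odd functions. This is how it is defined on measures and distributions in
\cite[Section 3.1]{R2}. (For $\al<1$ it is an integral operator whose
kernel is a multiple of $|\theta\cdot w|^{-\al}$, but we do not need this.)
Thus, for $f\in C_e$ and $\mu\in\cM_e$, the equation $f=M^{1-\al}\mu$ means
that
\begin{equation}\label{def}
(f,Y)=m_k(\al)\,(\mu,Y)\qquad\text{for all }Y\in\cH_{2k},\ k\ge0 .
\end{equation}

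\begin{lemma}\label{sym}
Let $f,u,v\in C_e$ and $\mu\in\cM_e$. If $f=M^{1-\al}\mu$ and
$v=M^{1-\al}u$, then $(f,u)=(\mu,v)$.
\end{lemma}

\begin{proof}
Since $v_k=m_k(\al)u_k$, (H2) gives
\[
(f,\Pi_tu)=\sum_k t^{2k}m_k(\al)\,(\mu,u_k)=(\mu,\Pi_tv).
\]
Let $t\to1$.
\end{proof}

In particular, \eqref{def} is equivalent to the weak form used in
\cite{R2}, namely $(f,\omega)=(\mu,M^{1-\al}\omega)$ for all smooth
$\omega$.

\subsection{The orthogonality relation}
The next lemma is the main step.

\begin{lemma}\label{key}
If $Y\in\cH_{2k}$, then $m_k(i)\,R_iY=c_i\,R_{n-i,\perp}Y$.
\end{lemma}

\begin{proof}
Let $\Delta_\xi$ be the Laplacian in the directions of $\xi\in G_{n,i}$. If
$p$ is a homogeneous polynomial of degree $2k>0$, the divergence theorem in
the unit ball of $\xi$ gives
$(R_i\Delta_\xi p)(\xi)=2k(2k+i-2)(R_ip)(\xi)$. By iteration, the constant
$\Delta_\xi^kp$ equals
\begin{equation}\label{piz}
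\Delta_\xi^kp=4^k\,k!\,\frac{\Gamma(k+i/2)}{\Gamma(i/2)}\,(R_ip)(\xi),
\qquad k\ge0 .
\end{equation}
Since $\Delta Y=0$,
\[
\Delta_\xi^kY=(\Delta-\Delta_{\xi^\perp})^kY=(-1)^k\Delta_{\xi^\perp}^kY .
\]
It remains to apply \eqref{piz} in $\xi$ and in $\xi^\perp$.
\end{proof}

\begin{lemma}\label{onto}
There is a number $b_k>0$ such that $R_i^*R_iY=b_kY$ for all
$Y\in\cH_{2k}$.
\end{lemma}

\begin{proof}
By (H3), the equality holds with $b_k$ equal to the mean of $P_k(w_1)$ over
$w\in S^{i-1}$. Hence $b_k(Y,Y)=(R_iY,R_iY)$. The harmonic polynomial
$Y=\operatorname{Re}(x_1+\sqrt{-1}\,x_n)^{2k}$ equals $x_1^{2k}$ on the span
of the first $i$ coordinate vectors. So the continuous function $R_iY$ is
not identically zero, and $b_k>0$.
\end{proof}

\begin{theorem}\label{radon}
Let $f\in C_e$ and $\mu\in\cM_e$. Then $f=M^{1-i}\mu$ if and only if
$R_if=c_i\,R_{n-i,\perp}\mu$.
\end{theorem}

\begin{proof}
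For $\psi\in C(G_{n,i})$, put $u=R_i^*\psi$ and $v=c_iR_{n-i}^*\psi^\perp$.
By \eqref{dual}, the second equation of the theorem says that
\begin{equation}\label{test}
(f,u)=(\mu,v)\qquad\text{for every }\psi .
\end{equation}
Integrating the identity of Lemma \ref{key} against $\psi$, we get
$m_k(i)(u,Y)=(v,Y)$, that is, $v=M^{1-i}u$. So $f=M^{1-i}\mu$ implies
\eqref{test}, by Lemma \ref{sym}. Conversely, given $Y\in\cH_{2k}$, take
$\psi=b_k^{-1}R_iY$. Then $u=Y$ and $v=m_k(i)Y$, and \eqref{test} becomes
\eqref{def}.
\end{proof}

\section{Positive definiteness and star bodies}

\subsection{The Fourier transform of test functions}
For a real even Schwartz function $\phi\in\cS(\bbr^n)$, put
\[
\hat\phi(y)=\int_{\bbr^n}\phi(x)\cos(x\cdot y)\,dx,\qquad
\phi_s(\theta)=\int_0^\infty r^{s-1}\phi(r\theta)\,dr,
\]
and write $\hat\phi_s$ for $(\hat\phi)_s$. The integral $\phi_s$ converges
for $\operatorname{Re}s>0$. Subtracting Taylor polynomials of $\phi$ on
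$0<r<1$ continues it analytically to $\bbc\setminus\{0,-2,-4,\dots\}$, with
values in the even continuous functions. The continuation will matter only
for exponents $\al$ outside $(0,n)$.

\begin{lemma}\label{four}
If $\al$ is admissible and $\phi\in\cS(\bbr^n)$ is real and even, then
\begin{equation}\label{fid}
M^{1-\al}\hat\phi_{n-\al}=\kappa_\al\,\phi_\al,\qquad
\kappa_\al=2^{n-\al}\pi^{n/2}.
\end{equation}
\end{lemma}

\begin{proof}[Proof for $\al=i$]
For $\xi\in G_{n,i}$, the function $z\mapsto\int_\xi\phi(x+z)\,dx$ on
$\xi^\perp$ has Fourier transform $\hat\phi|_{\xi^\perp}$. Fourier inversion
at $z=0$ gives $\int_{\xi^\perp}\hat\phi=(2\pi)^{n-i}\int_\xi\phi$. In polar
coordinates, by \eqref{ci}, this reads
\[
c_i\,R_{n-i,\perp}\hat\phi_{n-i}=\kappa_i\,R_i\phi_i .
\]
Now apply Theorem \ref{radon}.
\end{proof}

Only this case is needed for Theorem \ref{main}.

\begin{proof}[Proof for the other exponents]
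Let $Y\in\cH_{2k}$ and $g(x)=Y(x)e^{-|x|^2/2}$. Hecke's identity
$\hat g=(-1)^k(2\pi)^{n/2}g$ (see \cite[Chapter IV, Theorem 3.4]{SW}) gives
\[
\int_{\bbr^n}\hat\phi(x)\,g(tx)\,dx
=(-1)^k(2\pi)^{n/2}\,t^{-n}\int_{\bbr^n}\phi(y)\,g(y/t)\,dy,\qquad t>0 .
\]
Integrate against $t^{\al-1}dt$. For $0<\al<n$ both double integrals
converge absolutely, and we obtain
\[
(\hat\phi_{n-\al},g_\al)=(-1)^k(2\pi)^{n/2}\,(\phi_\al,g_{n-\al}).
\]
Since $g_s=2^{k+s/2-1}\Gamma(k+s/2)\,Y$, this is
$m_k(\al)(\hat\phi_{n-\al},Y)=\kappa_\al(\phi_\al,Y)$. Both sides are
analytic on the connected set of admissible complex $\al$, so they agree
there.
\end{proof}

\subsection{The classes $\cK_{\al,n}$ and $i$-intersection bodies}
Let $\bbk^n$ be the set of origin-symmetric star bodies in $\bbr^n$. Such a
body $K$ is given by its radial function $\rho_K$, which can be any
strictly positive element of $C_e$, and $\|x\|_K=|x|/\rho_K(x/|x|)$. We
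write $\cl$ for closure in $\bbk^n$ under uniform convergence of radial
functions. A superscript $\infty$ on a class selects its members with
$\rho_K\in C^\infty(\Sn)$.

\begin{definition}[\cite{R2}]
For real admissible $\al$, let
\begin{align*}
\cK_{\al,n}&=\{K\in\bbk^n:\ \rho_K^\al=M^{1-\al}\mu
 \ \text{ for some }\mu\in\cM_{e+}\},\\
\KB_{\al,n}&=\{K\in\bbk^n:\ \rho_K^\al=M^{1-\al}\rho_L^{n-\al}
 \ \text{ for some }L\in\bbk^n\}.
\end{align*}
\end{definition}

The even distribution $F=\|\cdot\|_K^{-\al}$ acts on even test functions by
$\langle F,\phi\rangle=\sigma_{n-1}(\rho_K^\al,\phi_{n-\al})$. For $\al<n$
this is integration in polar coordinates, and for $\al>n$ it is the
definition. Hence
\begin{equation}\label{Fhat}
\langle\hat F,\phi\rangle=\sigma_{n-1}\,(\rho_K^\al,\hat\phi_{n-\al}).
\end{equation}
One calls $F$ \emph{positive definite} if $\langle\hat F,\phi\rangle\ge0$
for all nonnegative $\phi\in\cS(\bbr^n)$. Since $\hat F$ is even, it is
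enough to consider even $\phi$, both here and in (d) below.

\begin{theorem}\label{scale}
Let $\al$ be real and admissible, $K\in\bbk^n$, and
$F=\|\cdot\|_K^{-\al}$. The following are equivalent:
\begin{enumerate}
\item[(a)] $K\in\cK_{\al,n}$;
\item[(b)] $K\in\cl\KB_{\al,n}^\infty$;
\item[(c)] $K\in\cl\KB_{\al,n}$;
\item[(d)] $\langle\hat F,\phi\rangle\ge0$ for all nonnegative
$\phi\in C_c^\infty(\bbr^n\setminus\{0\})$.
\end{enumerate}
If $\al>0$, they hold if and only if $F$ is positive definite.
\end{theorem}

\begin{proof}
Put $f=\rho_K^\al$.

(a)$\Rightarrow$(d). If $f=M^{1-\al}\mu$ with $\mu\ge0$, then Lemmas
\ref{sym} and \ref{four} give
\[
(f,\hat\phi_{n-\al})=\kappa_\al\,(\mu,\phi_\al).
\]
For $\phi\ge0$, the right-hand side is nonnegative whenever $\phi_\al$ is
given by a convergent integral. This is so if $\phi$ vanishes near the
origin, which proves (d). If $\al>0$, it is so for every $\phi$, and $F$ is
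positive definite. Positive definiteness in turn implies (d).

(d)$\Rightarrow$(a). Fix a nonnegative $h\in C_c^\infty(0,\infty)$ with
$\int_0^\infty r^{\al-1}h(r)\,dr=1$. For $\omega\in C^\infty(\Sn)$, set
\[
\phi(r\theta)=h(r)\,\frac{\omega(\theta)+\omega(-\theta)}2,\qquad
\Lambda(\omega)=\kappa_\al^{-1}(f,\hat\phi_{n-\al}).
\]
By (d), the linear functional $\Lambda$ is positive, so
$|\Lambda(\omega)|\le\Lambda(1)\max|\omega|$. By the Riesz representation
theorem it is given by a measure $\mu\in\cM_{e+}$. If
$\omega=Y\in\cH_{2k}$, then $\phi_\al=Y$, and \eqref{fid} and (H1) give
$\hat\phi_{n-\al}=\kappa_\al Y/m_k(\al)$. Thus $m_k(\al)(\mu,Y)=(f,Y)$,
which is (a).

(a)$\Rightarrow$(b). The measure $\mu$ is nonzero because $f>0$. So
$\Pi_tf$ and $\Pi_t\mu$ are smooth and strictly positive, and
$\Pi_tf=M^{1-\al}\Pi_t\mu$ by (H2). Define $K_t,L_t\in\bbk^n$ by
$\rho_{K_t}^\al=\Pi_tf$ and $\rho_{L_t}^{n-\al}=\Pi_t\mu$. Then
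$K_t\in\KB_{\al,n}^\infty$, and $K_t\to K$ as $t\to1$.

(b)$\Rightarrow$(c) is trivial. Finally, (c)$\Rightarrow$(d), because bodies
in $\KB_{\al,n}$ satisfy (a), hence (d), and by \eqref{Fhat} condition (d)
passes to limits in $\bbk^n$.
\end{proof}

\begin{remark}\label{neg}
In \cite[Theorem 4.6]{R2} the last assertion is stated without the
condition $\al>0$, but this condition cannot be dropped. For $\al<0$,
homogeneity gives
$\langle\hat F,e^{-\varepsilon|x|^2}\rangle=C\varepsilon^{-\al/2}$ with
$C>0$. So $\hat F$ is negative on $e^{-|x|^2}-e^{-2|x|^2}\ge0$, and $F$ is
never positive definite. Yet for $-4<\al<-2$ we have $m_0(\al)>0$, and the
Euclidean ball belongs to $\cK_{\al,n}$. Positivity away from the origin,
as in (d), is also the condition used for negative exponents in
\cite[Section 5]{R3}, up to a choice of sign.
\end{remark}

\begin{definition}[\cite{K1}, \cite{R2}]
For $K,L\in\bbk^n$, write $K=\IB_i(L)$ if \eqref{vol} holds for all
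$\xi\in G_{n,i}$. Let $\IB_{i,n}$ be the class of all bodies $K$ that arise
in this way. The class $\cI_{i,n}$ of $i$-intersection bodies consists of
those $K\in\bbk^n$ for which $R_i\rho_K^i=R_{n-i,\perp}\mu$ with a finite
nonnegative measure $\mu$ on $\Sn$.
\end{definition}

\begin{theorem}\label{main}
Let $0<i<n$ and $K\in\bbk^n$.
\begin{enumerate}
\item[(i)] $\cI_{i,n}=\cK_{i,n}$, $\ \IB_{i,n}=\KB_{i,n}$, and
$\IB_{i,n}^\infty=\KB_{i,n}^\infty$.
\item[(ii)] $K\in\cI_{i,n}$ if and only if $\|\cdot\|_K^{-i}$ is positive
definite.
\item[(iii)] $\cI_{i,n}=\cl\IB_{i,n}=\cl\IB_{i,n}^\infty$.
\item[(iv)] For $L\in\bbk^n$, we have $K=\IB_i(L)$ if and only if
\begin{equation}\label{inv}
\rho_L^{n-i}=\frac{\pi^{i-n/2}(n-i)}{i}\,M^{1-n+i}\rho_K^i .
\end{equation}
If moreover $\rho_K$ is smooth, then \eqref{inv} is a pointwise equality of
smooth functions.
\end{enumerate}
\end{theorem}

\begin{proof}
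By \eqref{dual}, $R_{n-i,\perp}\mu$ depends only on the even part of $\mu$.
So $\cI_{i,n}=\cK_{i,n}$ by Theorem \ref{radon}. In polar coordinates,
$\vol_i(K\cap\xi)=i^{-1}\sigma_{i-1}(R_i\rho_K^i)(\xi)$. By \eqref{ci},
equation \eqref{vol} therefore reads
\[
R_i\rho_K^i=c_i\,R_{n-i,\perp}(a\rho_L^{n-i}),\qquad
a=\frac{i\,\pi^{n/2-i}}{n-i}.
\]
By Theorem \ref{radon}, this is equivalent to
$\rho_K^i=M^{1-i}(a\rho_L^{n-i})$. A dilation of $L$ absorbs the factor
$a$, which completes (i). Since $m_k(i)\,m_k(n-i)=1$, the same equation is
equivalent to \eqref{inv}. If $\rho_K$ is smooth, then so is
$M^{1-n+i}\rho_K^i$, because the multipliers \eqref{mult} grow at most
polynomially, and the two sides of \eqref{inv} agree everywhere by (H1).
This proves (iv). Given (i), statements (ii) and (iii) are the case $\al=i$
of Theorem \ref{scale}.
\end{proof}

\subsection{Zhang's bodies}
Lemma \ref{key} also gives the comparison with the class of Zhang \cite{Z},
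which is due to Koldobsky \cite{K2}, in the more precise form of
\cite[Theorem 4.11]{R2}. Dual transforms of measures are defined by
$(R_{n-i}^*\nu,u)=(\nu,R_{n-i}u)$, and $\nu^\perp$ denotes the image of
$\nu$ under $\eta\mapsto\eta^\perp$.

\begin{corollary}
Let $K\in\bbk^n$, let $\nu$ be a finite nonnegative measure on
$G_{n,n-i}$, and let $\mu=R_i^*\nu^\perp$. Then $\rho_K^i=R_{n-i}^*\nu$ if
and only if $R_i\rho_K^i=R_{n-i,\perp}\mu$. In particular, the first
equation implies that $K\in\cI_{i,n}$.
\end{corollary}

\begin{proof}
Integrating the identity of Lemma \ref{key} against $\nu^\perp$ gives
$m_k(i)(\mu,Y)=c_i(R_{n-i}^*\nu,Y)$ for $Y\in\cH_{2k}$. By (H1), the first
equation is therefore equivalent to $c_i\rho_K^i=M^{1-i}\mu$. By Theorem
\ref{radon}, so is the second.
\end{proof}

\end{document}
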